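\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Ubar}{\ov{U}}
\newcommand{\Wbar}{\ov{W}}
\newcommand{\set}[2]{\{ #1 : #2 \}}
\newcommand{\HTP}[1]{\mathit{HTP}(#1)}
\newcommand{\Leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\bfa}{\boldsymbol{a}}
\newcommand{\bfb}{\boldsymbol{b}}
\newcommand{\bfc}{\boldsymbol{c}}
\newcommand{\bfd}{\boldsymbol{d}}
\newcommand{\bfh}{\boldsymbol{h}}
\newcommand{\bfz}{\boldsymbol{0}}
\newcommand{\GL}[1]{\mathbf{GL}_{#1}}
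\newcommand{\res}{\!\upharpoonright\!}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Nar}{Nar}

\begin{document}

\title{The Range of the HTP Operator\\ on Complementary Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $HTP$ operator sends a set $W$ of primes to the set of integer polynomials
having a zero in $\Z[W^{-1}]$. Kramer and Miller found, in each high computably
enumerable degree, a set on which the operator lies a full jump below its value on the
complement. We show that a Turing degree contains such a set if and only if it is
generalized high. More generally, suppose that $\bfd$ is c.e.\ in some smaller degree.
Then any two degrees that are c.e.\ in $\bfd$ and above $\bfd\vee\bfz'$ are attained by
the operator on a set of degree $\bfd$ and on its complement. This determines all pairs
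of degrees that occur for complementary rings. The hypothesis on $\bfd$ cannot be
dropped: we build a degree below $\bfz'$ for which only two of the infinitely many
candidate pairs occur. Finally, the hypothesis holds exactly when $\bfd$ contains a set
whose $HTP$ is strictly $1$-reducible to that of its complement.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the tenth of his problems of 1900, Hilbert asked for a procedure to tell whether an
integer polynomial has a zero in $\Z$. The work of Davis, Putnam, Robinson and
Matiyasevich \cite{DPR61,M70} showed that there is none, and that the problem has the
degree $\bfz'$ of the Halting Problem. The corresponding question for $\Q$ was answered
only this year. A preprint of OpenAI \cite{OAI} shows that it too has degree $\bfz'$,
and Bhargava and Burungale \cite{BB26} have since given a diophantine definition of
$\Z$ in $\Q$. (See also \cite{Sun26} and the other approaches listed in \cite[\S1.2]{BB26}.)

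Our subject is the rings in between. These are the rings $R_W=\Z[W^{-1}]$, where $W$ is
a subset of the set $\P$ of primes. Let $\HTP{R_W}$ be the set of polynomials in
$\Z[X_0,X_1,\ldots]$ with a zero in $R_W$, and let $\bfh(W)$ be its Turing degree. The map
$W\mapsto\HTP{R_W}$ is called the \emph{$HTP$ operator}. We write $\Wbar=\P-W$, and $W'$
for the Turing jump of $W$. Our reference for computability theory is \cite{S87}.

Kramer and Miller discovered that this operator fails to respect Turing equivalence.
Their main result \cite[Theorem 5.1]{KM19} is a computably enumerable (c.e.) set $U$ with
\begin{equation}
\label{eq:gap}
\HTP{R_{\Ubar}}\equiv_T\HTP{R_U}',
\end{equation}
which is the widest gap that two sets of the same degree can produce. By permitting, they
placed such a $U$ in every high c.e.\ degree \cite[Corollary 5.2]{KM19}. Miller
\cite{M22} then proved that every Turing degree contains a set $W$ which is
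\emph{HTP-complete}, meaning that $W'\leq_1\HTP{R_W}$. In the other direction,
Eisentr\"ager, Miller, Park and Shlapentokh \cite{EMPS17} had partitioned the primes into
sets whose problems are no harder than $\HTP{\Q}$. The diophantine definition of $\Z$ now
makes part of this story easy. For instance, it implies at once that a c.e.\ set
satisfies \eqref{eq:gap} just if it is high (Corollary \ref{cor:easy}). We take such
consequences as our starting point, and ask for the whole range of possibilities.

For a Turing degree $\bfd$, put
\begin{align*}
\Spec(\bfd)&=\set{(\bfh(W),\bfh(\Wbar))}{W\subseteq\P\text{ has degree }\bfd},\\
\Adm(\bfd)&=\set{\bfa}{\bfa\geq\bfd\vee\bfz'\text{ and $\bfa$ is c.e.\ in }\bfd}.
\end{align*}
The known bounds say that $\Spec(\bfd)\subseteq\Adm(\bfd)^2$. Call $\bfd$
\emph{relatively c.e.}\ if it is c.e.\ in some degree $\bfc<\bfd$. This covers the nonzero
c.e.\ degrees, all degrees above $\bfz'$, all degrees outside $\GL2$, and the degrees of
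almost all sets, in both measure and category. We prove the following.
\begin{itemize}
\item
If $\bfd$ is relatively c.e., then $\Spec(\bfd)=\Adm(\bfd)^2$. Indeed the degrees can be
prescribed on every part of a finite or countable partition of $\P$ (Theorem \ref{thm:main}).
\item
A pair $(\bfa,\bfb)$ has the form $(\bfh(W),\bfh(\Wbar))$ if and only if both degrees are
c.e.\ in and above a common degree $\geq\bfz'$ (Corollary \ref{cor:range}).
\item
A degree $\bfd$ contains a set satisfying \eqref{eq:gap} if and only if
$\bfd'=(\bfd\vee\bfz')'$ (Corollary \ref{cor:gap}).
\item
The natural conjecture, that $\Spec(\bfd)=\Adm(\bfd)^2$ for every $\bfd$, is false. The
pairs $(\bfd\vee\bfz',\bfd\vee\bfz')$ and $(\bfd',\bfd')$ always occur, but there is a
non-low $\bfd<\bfz'$ for which no others do (Proposition \ref{prop:ends} and
Theorem \ref{thm:two}).
\item
A degree is relatively c.e.\ if and only if it contains a set $W$ with
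$\HTP{R_W}<_1\HTP{R_{\Wbar}}$ (Theorem \ref{thm:char}).
\end{itemize}

Since \cite{OAI} and \cite{BB26} are recent preprints, we keep track of their use.
Theorem \ref{thm:main} depends on neither. Its corollaries need only the degree of
$\HTP{\Q}$, and only to show that the stated conditions are necessary. Sections
\ref{sec:arbitrary} and \ref{sec:one} use the diophantine definition of $\Z$.

\section{Diophantine Sets in Subrings}
\label{sec:subrings}

We begin with two old facts. Below, $\Z_{(p)}$ denotes the localization $R_{\P-\{p\}}$.

\begin{prop}[J.\ Robinson \cite{R49}; see {\cite[Proposition 5.4]{EMPS17}}]
\label{prop:local}
For each prime $p$, the ring $\Z_{(p)}$ is diophantine over $\Q$, by a polynomial that can
be computed from $p$.
\end{prop}

\begin{lemma}
\label{lemma:transfer}
From a diophantine definition of a set $S\subseteq\Q^n$ over $\Q$, one can compute a
polynomial that defines $S\cap R^n$ over $R$ for every subring $R\subseteq\Q$.
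\end{lemma}
\begin{proof}
Replace each quantified variable $Y_j$ by $U_j/(1+Z_1^2+\cdots+Z_4^2)$ and clear
denominators. The denominator never vanishes, and by the Four Squares Theorem every tuple
of rationals arises in this way from integer values of the new variables.
\end{proof}

In particular $\HTP{\Q}\leq_T\HTP{R_W}$. The polynomials $pX-1$ show that
$W\leq_T\HTP{R_W}$, and $\HTP{R_W}$ is c.e.\ in $W$, so that $\HTP{R_W}\leq_1W'$.
These are the results of 2026 that we shall need.

\begin{thm}
\label{thm:2026}
\begin{enumerate}
\item[(a)] \textup{(OpenAI \cite{OAI}.)} $\HTP{\Q}$ has Turing degree $\bfz'$.
\item[(b)] \textup{(Bhargava and Burungale \cite[Theorem A and Corollary 1.2]{BB26}.)}
$\Z$ is diophantine over $\Q$, and hence so is every c.e.\ subset of $\Q^n$.
\end{enumerate}
\end{thm}

Part (a), which also follows from (b), gives
\begin{equation}
\label{eq:bounds}
\bfh(W)\in\Adm(\bfd)\quad\text{for every $W\subseteq\P$ of degree }\bfd.
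\end{equation}
To express the effect of (b), recall that $X$ is \emph{enumeration reducible} to $W$,
written $X\leq_eW$, if there is a c.e.\ set $\Gamma$ of pairs $(x,F)$, with $F$ finite,
such that $X=\set{x}{(\exists F\subseteq W)~(x,F)\in\Gamma}$. Equivalently, a single
procedure turns each enumeration of $W$ into an enumeration of $X$. The observation that
$\HTP{R_W}\leq_eW$ is the point of view of \cite{M22}, where consequences of a diophantine
definition of $\Z$ were also explored. The next proposition and its corollary are routine,
and we make no claim to them.

\begin{prop}
\label{prop:enum}
For $X\subseteq\N$ and $W\subseteq\P$, we have $X\leq_eW$ if and only if
$X\leq_1\HTP{R_W}$.
\end{prop}
\begin{proof}
Let $\Gamma$ witness $X\leq_eW$. We may assume that each $F$ occurring in $\Gamma$ consists
of primes. The set $S=\set{(x,\prod_{p\in F}p)}{(x,F)\in\Gamma}$ is c.e., and $x\in X$ just
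if $(x,m)\in S$ for some unit $m$ of $R_W$. By Theorem \ref{thm:2026}(b) and Lemma
\ref{lemma:transfer}, there is a polynomial $f$ such that this holds just if
$f(x,\vec Y)\in\HTP{R_W}$. The map $x\mapsto f(x,\vec Y)^2+(Z-x)^2$ is then a
$1$-reduction. The converse holds because $\HTP{R_W}\leq_eW$.
\end{proof}

\begin{cor}
\label{cor:easy}
Let $U,V,W\subseteq\P$.
\begin{enumerate}
\item[(a)] $\HTP{R_V}\leq_1\HTP{R_W}$ if and only if $V\leq_eW$.
\item[(b)] $W$ is HTP-complete if and only if $\Wbar\leq_eW$.
\item[(c)] If $U$ is c.e., then \eqref{eq:gap} holds if and only if $U'\equiv_T\emptyset''$.
\end{enumerate}
\end{cor}
\begin{proof}
For (a), use $\HTP{R_V}\equiv_eV$. For (b), use $\Wbar\leq_1W'\leq_eW\oplus\Wbar$.
In (c), $\bfh(U)=\bfz'$, while $\Ubar$ is HTP-complete by (b).
\end{proof}

By (a) and Myhill's Theorem, the operator preserves computable isomorphism, which answers
a question in \cite[\S5]{KM19}. We close this section by recording the extent of the
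relatively c.e.\ degrees. Recall that $\bfd\in\GL1$ means $\bfd'=\bfd\vee\bfz'$, and that
$\bfd\in\GL2$ means $\bfd''=(\bfd\vee\bfz')'$. Every nonzero c.e.\ degree is relatively
c.e., by definition.

\begin{thm}
\label{thm:rce}
\begin{enumerate}
\item[(a)] \textup{(Friedberg \cite{F57}.)} Every $\bfd\geq\bfz'$ is the jump of some
degree, and so is relatively c.e.
\item[(b)] \textup{(Ambos-Spies, Ding, Wang and Yu \cite{ADWY09}; see also \cite{CS12}.)}
Every $\bfd\notin\GL2$ is relatively c.e.
\item[(c)] \textup{(Jockusch \cite{J80}; Kurtz \cite{K81}.)} The sets of relatively c.e.\
degree form a comeager class of measure $1$.
\end{enumerate}
\end{thm}

\section{Number Theory}
\label{sec:number}

The coding in \cite{KM19} and \cite{M22} uses the equations $X^2+qY^2=1$, each of which
detects the primes splitting in a quadratic field. Any two of those sets of primes have
infinite intersection. This is an obstacle to coding into $W$ and $\Wbar$ at once, since
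we may need to put almost all of one set into $W$ and almost all of another into $\Wbar$.
We therefore detect disjoint sets, by combining several norm conditions with a congruence.
Isolating primes by quadratic forms in this way is in the spirit of \cite{R49} and \cite{K16}.

\begin{defn}
Let $\ell_0<\ell_1<\cdots$ be the primes congruent to $1$ modulo $4$. The $n$-th
\emph{column} $P_n$ is the set of odd primes $p$ with $\Leg{p}{\ell_n}=-1$ and
$\Leg{p}{\ell_j}=1$ for all $j<n$.
\end{defn}

The columns are pairwise disjoint and uniformly decidable. Each is infinite, by the Chinese
Remainder Theorem and Dirichlet's theorem.

\begin{lemma}
\label{lemma:columns}
From $n$ and a finite set $S\subseteq\P$ one can compute a polynomial $h_{n,S}$ such that,
for every $W\subseteq\P$,
$$h_{n,S}\in\HTP{R_W}\iff W\cap P_n\not\subseteq S.$$
\end{lemma}
\begin{proof}
Let $S^+=S\cup\{2,\ell_0,\ldots,\ell_n\}$, and let $N$ be the set of $x\in\Q$ such that:
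\begin{enumerate}
\item[(i)] $x>0$, and $v_p(x)=0$ for all $p\in S^+$;
\item[(ii)] for each $j<n$ there are $a,b\in\Q$ with $x=a^2-\ell_jb^2$;
\item[(iii)] $(x-r)/\ell_n\in\Z_{(\ell_n)}$ for some quadratic nonresidue $r$ modulo
$\ell_n$ with $0<r<\ell_n$.
\end{enumerate}
By Proposition \ref{prop:local} and the Four Squares Theorem, $N$ is diophantine over $\Q$,
uniformly in $n$ and $S$. So Lemma \ref{lemma:transfer} yields a polynomial $h_{n,S}$ which
has a zero in $R_W$ just if some unit of $R_W$ lies in $N$.

Suppose $p\in(W\cap P_n)-S$. Then $p\notin S^+$, and the unit $x=p$ satisfies (i) and (iii).
For $j<n$, quadratic reciprocity gives $\Leg{\ell_j}{p}=\Leg{p}{\ell_j}=1$. Hence the
Hilbert symbol $(p,\ell_j)_v$ is trivial at the real place and at all odd primes, and by
the product formula it is trivial at $2$ as well. The Hasse--Minkowski theorem
\cite[Chapters III and IV]{S73} gives a nontrivial rational solution of
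$z^2=pu^2+\ell_jw^2$. Here $u\neq0$, since $\ell_j$ is not a square, and (ii) follows.

Conversely, let $x\in N$ be a unit of $R_W$. By (i), $x$ is a product of integer powers of
primes in $W-S^+$. By (iii), one of these primes $p$ has $v_p(x)$ odd and
$\Leg{p}{\ell_n}=-1$. If $\Leg{p}{\ell_j}=-1$ for some $j<n$, then $\ell_j$ is a nonsquare
modulo $p$, so every nonzero value of $a^2-\ell_jb^2$ has even $p$-adic valuation. This
contradicts (ii). Thus $p\in(W\cap P_n)-S$.
\end{proof}

Adding the term $(Z-n)^2$ to the square of $h_{n,S}$, with $Z$ a new variable, we may
assume that $n\mapsto h_{n,\emptyset}$ is injective.

\section{Prescribed Degrees}
\label{sec:main}

We now come to the main theorem. Its proof combines three known devices. As in Sacks's
jump inversion theorem and in \cite{KM19}, a set is coded by making certain columns finite
or infinite. As in \cite{EMPS17}, the degree of $\HTP{R_W}$ is held down by adjoining a zero
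of each polynomial whenever the restraints allow it. The time spent looking for such a zero
is governed by a modulus function, as in Shore's proof that every nonzero c.e.\ degree
bounds a $1$-generic set. What lets the different parts coexist is that the restraints of
each part only keep primes \emph{out} of that part, so that they never obstruct the others.

\begin{thm}
\label{thm:main}
Let $D$ have relatively c.e.\ degree, and let $I$ be either $\N$ or $\{0,\ldots,k-1\}$
with $k\geq2$. Let $(A_i)_{i\in I}$ be uniformly c.e.\ in $D$, with
$D\oplus\emptyset'\leq_TA_i$ for each $i$. Then there is a uniformly $D$-computable
partition $(W_i)_{i\in I}$ of $\P$ such that, for all $i\in I$,
$$W_i\equiv_TD\quad\text{and}\quad\HTP{R_{W_i}}\equiv_TA_i.$$
Moreover, if $J\subseteq I$ is computable and $A_i\equiv_1D'$ for all $i\in J$, then $W_i$
can be made HTP-complete for all $i\in J$.
\end{thm}
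\begin{proof}
After replacing $D$ by a set of the same degree, we may fix $C<_TD$ and a $C$-computable
enumeration $D_0\subseteq D_1\subseteq\cdots$ of $D$. Define
$$g(t)=\min\set{s\geq t}{D_s\res(t+1)=D\res(t+1)}.$$
Then $g\leq_TD$. From $t$ and any $s\geq g(t)$, a $C$-oracle computes both
$D\res(t+1)=D_s\res(t+1)$ and the exact value of $g(t)$. Let $A_{i,t}$ be the set of those
$n<t$ enumerated into $A_i$ within $t$ steps using the oracle $D\res t$. Fix computable
lists of all polynomials $f_0,f_1,\ldots$ and of all finite tuples of rationals.

Using a computable injection of indices, choose distinct columns $P_{i,n}$ and $Q_i$, for
$i\in I$ and $n\in\N$. Divide each $Q_i$, in increasing order, into consecutive pairs,
called \emph{couples}. The two primes of a couple are \emph{partners}. Put $0^*=1$, and
$i^*=0$ for $i\neq0$, so that always $i^*\neq i$.

We color the primes by elements of $I$, and $W_i$ will be the set of primes of color $i$.
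Finitely many primes are colored at each stage, partners are always colored together, and
colors never change. For $i\in I-J$ and $e\in\N$ there is a requirement $\G_{i,e}$, which
tries to put $f_e$ into $\HTP{R_{W_i}}$. Priority is by increasing $\langle i,e\rangle$.
The primes available to $\G_{i,e}$ at stage $t$ form the set $Z_{i,e,t}$, which consists of
\begin{itemize}
\item the primes given color $i$ before stage $t$, and
\item the primes still uncolored at the start of stage $t$ which lie outside
$\bigcup\set{P_{i,n}}{n<e~\&~n\notin A_{i,t}}$.
\end{itemize}
Stage $t$ has four steps.
\begin{enumerate}
\item
Say that $\G_{i,e}$ \emph{requires attention} if $\langle i,e\rangle<t$, it has not acted
before, and one of the first $g(t)$ tuples is a zero of $f_e$ in $R_{Z_{i,e,t}}$. If any
requirement does so, the one of highest priority \emph{acts}. It takes the first such zero,
and gives color $i$ to each uncolored prime dividing one of the denominators, and to the
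partners of those primes.
\item
For each $i\in I$ with $i<t$ and each $n\in A_{i,t}$, give color $i$ to the least uncolored
prime of $P_{i,n}$.
\item
For each $i\in I$ with $i<t$, take the first uncolored couple of $Q_i$. Color its members,
in increasing order, by $(i,i^*)$ if $t-1-i\in D$, and by $(i^*,i)$ otherwise.
\item
Take the least uncolored prime. If it lies in some $P_{i,n}$, give it color $i^*$.
Otherwise give color $0$ to it and to its partner, if it has one.
\end{enumerate}
This colors every prime, computably in $D$. By the \emph{state} at $t$ we mean the coloring
made before stage $t$, together with the list of requirements that have acted by then.
The state at $t$ and the string $D\res t$ determine a decision procedure for $Z_{i,e,t}$.
Together with $g(t)$, they determine the state at $t+1$. Notice also that if $\G_{i,e}$ acts,
then $f_e\in\HTP{R_{W_i}}$. Finally, inspection of the four steps shows:
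\begin{itemize}
\item[$(*)$]
If $n\notin A_i$, then a prime of $P_{i,n}$ can receive color $i$ only through the action of
some $\G_{i,e}$ with $e\leq n$.
\end{itemize}

\emph{Claim 1: $D\leq_TW_i$.} The couples of $Q_i$ with exactly one member in $W_i$ are
those colored in Step 3, and these are colored in increasing order. Numbering them from $0$,
we have $m\in D$ just if the smaller member of the $m$-th one lies in $W_i$.

\emph{Claim 2: $A_i\leq_T\HTP{R_{W_i}}$, and $A_i\leq_1\HTP{R_{W_i}}$ if $i\in J$.}
If $n\in A_i$, then Step 2 makes $W_i\cap P_{i,n}$ infinite. If $n\notin A_i$, then this set
is finite by $(*)$, because each requirement acts at most once. So $n\notin A_i$ just if
$W_i\cap P_{i,n}\subseteq S$ for some finite $S$. By Lemma \ref{lemma:columns}, the
complement of $A_i$ is therefore c.e.\ in $\HTP{R_{W_i}}$. So is $A_i$ itself, being c.e.\ in
$D\leq_TW_i\leq_T\HTP{R_{W_i}}$. This gives the Turing reduction. If $i\in J$, there are no
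requirements $\G_{i,e}$, so $n\in A_i$ just if $W_i\cap P_{i,n}\neq\emptyset$. Lemma
\ref{lemma:columns}, with $S=\emptyset$, gives the $1$-reduction.

For $i\in J$ the proof is now complete, since
$W_i'\equiv_1A_i\leq_1\HTP{R_{W_i}}\leq_1W_i'$. From here on, fix $i\notin J$.

\emph{Claim 3: if $f_e\in\HTP{R_{Z_{i,e,t}}}$ for all large $t$, then $\G_{i,e}$ acts.}
Suppose that it never acts. Choose $t_0>\langle i,e\rangle$ such that, at every stage
$t\geq t_0$, the hypothesis holds and no requirement of higher priority acts. Then
$\G_{i,e}$ does not require attention at any such stage. Starting from the finite data at
$t_0$, we compute from $C$ the state at $t$ and the string $D\res t$, for all $t\geq t_0$.
Given these for $t$, search the list of tuples for a zero of $f_e$ in $R_{Z_{i,e,t}}$. One is
found, and its position $s$ in the list satisfies $s\geq g(t)$, since $\G_{i,e}$ does not
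require attention. From $s$ we obtain $D\res(t+1)$ and $g(t)$, and then the state at $t+1$.
Thus $D\leq_TC$, a contradiction.

\emph{Claim 4: $\HTP{R_{W_i}}\leq_TA_i$.} By recursion on $e$, we use $A_i$ to decide whether
$f_e\in\HTP{R_{W_i}}$ and whether $\G_{i,e}$ ever acts. Suppose this has been done for all
$e'<e$. Since $D\leq_TA_i$, we can run the construction and find a stage $t_e$ such that
$A_{i,t_e}\res e=A_i\res e$ and no $\G_{i,e'}$ with $e'<e$ acts at a stage $\geq t_e$.
For every $t\geq t_e$ we then have
$$W_i\subseteq Z_{i,e,t}.$$
Indeed, a prime of $W_i-Z_{i,e,t}$ would be uncolored at the start of stage $t$, and would
lie in some $P_{i,n}$ with $n<e$ and $n\notin A_i$. By $(*)$, it would receive its color from
some $\G_{i,e'}$ with $e'<e$ at a stage $\geq t$, which is impossible.

Now search for $t\geq t_e$ such that either $\G_{i,e}$ has acted before stage $t$, or
$f_e\notin\HTP{R_{Z_{i,e,t}}}$. The second condition is decidable from
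$\emptyset'\leq_TA_i$, because we have a decision procedure for $Z_{i,e,t}$. By Claim 3 the
search ends. In the first case $f_e\in\HTP{R_{W_i}}$. In the second case
$f_e\notin\HTP{R_{W_i}}$, by the displayed inclusion, and so $\G_{i,e}$ never acts.
This completes the recursion and the proof.
\end{proof}

Taking $I=\{0,1\}$ and using \eqref{eq:bounds}, we obtain the following.

\begin{cor}
\label{cor:spec}
If $\bfd$ is relatively c.e., then $\Spec(\bfd)=\Adm(\bfd)^2$.
\end{cor}

The hypothesis disappears when we ask which pairs occur at all.

\begin{cor}
\label{cor:range}
For Turing degrees $\bfa$ and $\bfb$, the following are equivalent.
\begin{enumerate}
\item[(a)] Some $W\subseteq\P$ has $\bfh(W)=\bfa$ and $\bfh(\Wbar)=\bfb$.
\item[(b)] There is a degree $\bfd\geq\bfz'$ such that $\bfa$ and $\bfb$ are both $\geq\bfd$
and both c.e.\ in $\bfd$.
\end{enumerate}
In particular, when $\bfa\leq\bfb$, the pair occurs just if $\bfa\geq\bfz'$ and $\bfb$ is
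c.e.\ in $\bfa$.
\end{cor}
\begin{proof}
Given (a), let $\bfd$ be the degree of $W\oplus\emptyset'$ and use \eqref{eq:bounds}.
Given (b), apply Corollary \ref{cor:spec} to $\bfd$, which is relatively c.e.\ by Theorem
\ref{thm:rce}(a). If $\bfa\leq\bfb$ and (b) holds, then it holds with $\bfd=\bfa$.
\end{proof}

Next comes the sharp form of the theorem of Kramer and Miller. A degree $\bfd$ is
\emph{generalized high} if $\bfd'=(\bfd\vee\bfz')'$. Below $\bfz'$, these are just the high degrees.

\begin{cor}
\label{cor:gap}
A Turing degree $\bfd$ contains a set $U\subseteq\P$ with
$\HTP{R_{\Ubar}}\equiv_T\HTP{R_U}'$ if and only if $\bfd$ is generalized high.
It contains one with $\HTP{R_{\Ubar}}\equiv_1\HTP{R_U}'$ if and only if $\bfd\geq\bfz'$.
\end{cor}
\begin{proof}
If $U\in\bfd$ satisfies \eqref{eq:gap}, then
$(\bfd\vee\bfz')'\leq\bfh(U)'=\bfh(\Ubar)\leq\bfd'$, so $\bfd$ is generalized high.
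If the equivalence is a $1$-equivalence, then $\HTP{R_U}'\leq_1U'$. The Jump Theorem
\cite[Theorem III.2.3]{S87} gives $\HTP{R_U}\leq_TU$, whence $\bfd\geq\bfz'$.

Conversely, if $\bfd$ is generalized high, then $(\bfd\vee\bfz')'=\bfd'<\bfd''$. So
$\bfd\notin\GL2$, and $\bfd$ is relatively c.e.\ by Theorem \ref{thm:rce}(b). Theorem
\ref{thm:main} gives $U\in\bfd$ with $\bfh(U)=\bfd\vee\bfz'$ and with $\Ubar$ HTP-complete.
This $U$ satisfies \eqref{eq:gap}. If in addition $\bfd\geq\bfz'$, then $\HTP{R_U}\equiv_TU$,
and so $\HTP{R_U}'\equiv_1U'\equiv_1\HTP{R_{\Ubar}}$.
\end{proof}

A reader willing to use Theorem \ref{thm:2026}(b) has a second route to Corollary
\ref{cor:spec}, which we outline in order to give credit. Wang \cite{W11} showed that a
relatively c.e.\ degree $\bfd$ is c.e.\ in and above some $1$-generic set $G$. Relative to
$G$, the Sacks Splitting Theorem and R.\,W.~Robinson's jump interpolation theorem \cite{R71}
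express $\bfd$ as the join of two $G$-c.e.\ sets $C_0,C_1\geq_TG$ with jumps prescribed in
$\Adm(\bfd)$. One then applies Proposition \ref{prop:enum} to
$G\oplus\ov G\oplus\ov{C_0}\oplus C_1$. The proof given above needs none of these results.

\section{Arbitrary Degrees}
\label{sec:arbitrary}

It is tempting to conjecture that Corollary \ref{cor:spec} holds for every $\bfd$. In this
section we find the pairs that are present in every degree, and then refute the conjecture
by showing that there need be no others.

Following Jockusch and Owings \cite{JO90}, we call $W\subseteq\P$ \emph{weakly semicomputable}
if some c.e.\ set $E\subseteq\P^2$ contains $W\times\Wbar$ and is disjoint from
$\Wbar\times W$. Transposing $E$ shows that $\Wbar$ is then weakly semicomputable too. The
condition says that $W$ and $\Wbar$ form a Kalimullin pair. The next lemma is a case of a known
fact about such pairs (see \cite{K03,A19}), and we include the short proof.

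\begin{lemma}
\label{lemma:semi}
If $W$ is weakly semicomputable and $\Wbar$ is not c.e., then
$\HTP{R_W}\leq_TW\oplus\emptyset'$.
\end{lemma}
\begin{proof}
Put $E_y=\set{x}{(x,y)\in E}$. Then $W\subseteq E_y$ for $y\in\Wbar$, and $E_y\subseteq W$
for $y\in W$. The sets $Y_f=\set{y\in\P}{f\in\HTP{R_{E_y}}}$ are c.e., uniformly in $f$.
If $f\in\HTP{R_W}$, then $\Wbar\subseteq Y_f$. Otherwise $Y_f\subseteq\Wbar$, and this
inclusion is proper because $\Wbar$ is not c.e. So $f\notin\HTP{R_W}$ just if
$\Wbar-Y_f\neq\emptyset$. Hence both $\HTP{R_W}$ and its complement are c.e.\ in
$W\oplus\emptyset'$.
\end{proof}

\begin{prop}
\label{prop:ends}
For every $\bfd$, both $(\bfd\vee\bfz',\bfd\vee\bfz')$ and $(\bfd',\bfd')$ lie in $\Spec(\bfd)$.
\end{prop}
\begin{proof}
Fix $D\in\bfd$. A copy $W$ of $D\oplus\ov D$ in $\P$ has $W\equiv_e\Wbar$, so it gives
$(\bfd',\bfd')$ by Corollary \ref{cor:easy}(b). If $\bfd=\bfz$, the two pairs coincide.
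Otherwise we use Jockusch's left cuts \cite{J68}. Fix a computable bijection
$r:\P\to\Q$, and let $W$ be the set of $p$ with $r(p)<\sum_{n\in D}2^{-n-1}$. Then
$W\in\bfd$, and $E=\set{(x,y)}{r(x)<r(y)}$ shows that $W$ is weakly semicomputable. If
neither $W$ nor $\Wbar$ is c.e., apply Lemma \ref{lemma:semi} to both, along with
\eqref{eq:bounds}. If one of them is c.e., then $\bfd$ is a nonzero c.e.\ degree, and
Corollary \ref{cor:spec} applies.
\end{proof}

This locates all failures of invariance, and all reversals of the kind first exhibited in
\cite[Corollary 5.3]{KM19}.

\begin{cor}
The map $\bfh$ is constant on a degree $\bfd$ if and only if $\bfd\in\GL1$. For degrees
$\bfc<\bfd$, there exist $V\in\bfc$ and $W\in\bfd$ with $\bfh(W)<\bfh(V)$ if and only if
$\bfd\vee\bfz'<\bfc'$.
\end{cor}
\begin{proof}
On any degree $\bfd$, the least value of $\bfh$ is $\bfd\vee\bfz'$ and the greatest is $\bfd'$.
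\end{proof}

The counterexample is modeled on Sacks's construction of a minimal degree below $\bfz'$
\cite{S61}, with Sasso's narrow subtrees \cite{S74} used to raise the jump. The change is
that splittings are replaced by a stronger notion, which can be read from an enumeration of
either a set or its complement.

\begin{thm}
\label{thm:two}
There is a degree $\bfd<\bfz'$ with $\bfd'>\bfz'$ such that
$$\Spec(\bfd)=\{(\bfz',\bfz'),(\bfd',\bfd')\}.$$
For this degree $\Adm(\bfd)$ is infinite.
\end{thm}
\begin{proof}
We build $D\leq_T\emptyset'$ satisfying these requirements.
\begin{description}
\item[$\R_{2e}$:] If $\Phi_e^D$ is the characteristic function of a set $W\subseteq\P$, then
either $W\equiv_e\Wbar$ or $W$ is weakly semicomputable.
\item[$\R_{2e+1}$:] $\Phi_e^{\emptyset'}$ is not the characteristic function of $D'$.
\end{description}
A \emph{tree} is a partial computable map $T$ from binary strings to binary strings, whose
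domain is nonempty and closed under initial segments, such that $T(\rho0)$ and $T(\rho1)$ are
either both undefined or are incomparable extensions of $T(\rho)$. In the first case a
defined $T(\rho)$ is a \emph{leaf}, and in the second these two strings are its
\emph{successors}. A string is \emph{on} $T$ if it is in the range of $T$, and a set is on
$T$ if infinitely many of its initial segments are. A \emph{subtree} of $T$ is a tree whose
range is contained in that of $T$. For a string $\sigma=T(\nu)$ we use two subtrees.

An \emph{$e$-crossing} is a pair of strings $\tau_0,\tau_1$ for which there are primes $x,y$ with
$$\Phi_e^{\tau_0}(x)=\Phi_e^{\tau_1}(y)=1\quad\text{and}\quad
\Phi_e^{\tau_0}(y)=\Phi_e^{\tau_1}(x)=0.$$
The tree $\Cr_e(T,\sigma)$ has root $\sigma$. The successors of a string $\tau$ on it are the
two members of the first $e$-crossing found among the extensions of $\tau$ on $T$. If there is
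no such crossing, then $\tau$ is a leaf.

For $\rho=b_1\cdots b_m$, write $\hat\rho=0b_1\cdots0b_m$. The tree $\Nar(T,\sigma)$ sends
$\rho$ to $T(\nu\hat\rho)$. Its \emph{exits} are the strings $T(\nu\hat\rho1)$. No set on
$\Nar(T,\sigma)$ extends an exit. The exits form a c.e.\ set, so we can compute a number $x$,
the \emph{test} of this tree, such that for every set $X$ we have $x\in X'$ just if $X$
extends an exit.

At the start of stage $s$ we have a string $\sigma_s$ and a list of trees $T_0,\ldots,T_k$,
each a subtree of the one before, with $\sigma_s$ on $T_k$. Here $T_0$ is always the identity.
Initially $\sigma_0$ is empty and $k=0$. Each $\R_j$ with $j<k$ is either \emph{finished}, in
which case $T_{j+1}=T_j$, or \emph{waiting}, in which case $T_{j+1}$ is a crossing subtree of
$T_j$ for even $j$ and a narrow subtree, with test $x_j$, for odd $j$. A waiting $\R_j$
\emph{requires attention} if $\sigma_s$ is a leaf of $T_{j+1}$, or if $j=2e+1$ and
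$\Phi_e^{\emptyset'}(x_j)$ outputs $0$ within $s$ steps. An $\emptyset'$-oracle decides this.
By induction on $j\leq k$:
\begin{itemize}
\item[$(**)$] If no $\R_i$ with $i<j$ requires attention, then $\sigma_s$ is not a leaf of $T_j$.
\end{itemize}

If no requirement requires attention, let $\sigma_{s+1}$ be the first successor of $\sigma_s$
on $T_k$. Append the tree $T_{k+1}=\Cr_e(T_k,\sigma_{s+1})$ if $k=2e$, or
$T_{k+1}=\Nar(T_k,\sigma_{s+1})$ if $k$ is odd, and declare $\R_k$ waiting. Otherwise, let $j$
be least such that $\R_j$ requires attention. If $j$ is odd, then $\sigma_s$ is on the narrow
tree $T_{j+1}$, so we may write $\sigma_s=T_j(\nu\hat\rho)$. Discard all trees after $T_j$,
along with the status of each $\R_i$ with $i\geq j$, and proceed as follows.
\begin{enumerate}
\item If $j$ is even, put $\sigma_{s+1}=\sigma_s$ and $T_{j+1}=T_j$, and declare $\R_j$ finished.
\item If $j=2e+1$ and $\Phi_e^{\emptyset'}(x_j)$ has output $0$, let $\sigma_{s+1}$ be the exit
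$T_j(\nu\hat\rho1)$. Put $T_{j+1}=T_j$, and declare $\R_j$ finished.
\item Otherwise $j$ is odd and $\sigma_s$ was a leaf of the narrow tree. Put
$\sigma_{s+1}=T_j(\nu\hat\rho0)$, which is then a leaf of $T_j$. The list now ends at $T_j$.
\end{enumerate}
The strings in Cases 2 and 3 are defined, by $(**)$. Also by $(**)$, Case 3 is always followed
by a stage at which some $\R_i$ with $i<j$ requires attention.

We claim that for each $j$ there is a stage after which $T_j$ is present and unchanged and no
$\R_i$ with $i<j$ requires attention. This is clear for $j=0$. After such a stage for $j$,
Case 3 never applies to $\R_j$. So $T_{j+1}$ is appended if it is absent, and thereafter it is
replaced at most once, when $\R_j$ becomes finished. This proves the claim. It follows that new
trees are appended infinitely often, so that $D=\bigcup_s\sigma_s$ is an infinite sequence.
It is computable from $\emptyset'$ and lies on the final value of each $T_j$.

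Let $j=2e+1$, and let $x_j$ be the test of the last narrow tree assigned to $\R_j$. If $\R_j$
ends up waiting, then $D$ is on that tree, so $x_j\notin D'$, while $\Phi_e^{\emptyset'}(x_j)$
does not output $0$. If $\R_j$ ends up finished, then $x_j\in D'$, while
$\Phi_e^{\emptyset'}(x_j)=0$. Thus $\R_j$ is satisfied.

Let $j=2e$, and suppose that $\Phi_e^D$ is the characteristic function of $W\subseteq\P$.
If $\R_j$ ends up waiting, then $D$ is on the crossing tree $T_{j+1}$. Given an initial segment
of $D$ on this tree, compute its successors $\tau_0,\tau_1$ and the associated primes $x,y$.
Either $\tau_0\subset D$, $x\in W$ and $y\notin W$, or else $\tau_1\subset D$, $y\in W$ and
$x\notin W$. An enumeration of either $W$ or $\Wbar$ reveals which. So each such enumeration
computes $D$, and hence $W$, uniformly, which gives $W\equiv_e\Wbar$. If $\R_j$ ends up
finished, then some $\sigma\subset D$ has no $e$-crossing among its extensions on $T_j$. Let
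$$E=\set{(x,y)\in\P^2}{\Phi_e^\tau(x)=1\text{ and }\Phi_e^\tau(y)=0
\text{ for some $\tau\supseteq\sigma$ on }T_j}.$$
This set is c.e., and it contains $W\times\Wbar$ because $D$ is on $T_j$. It never contains both
$(x,y)$ and $(y,x)$, so it is disjoint from $\Wbar\times W$. Thus $W$ is weakly semicomputable,
and $\R_j$ is satisfied.

Let $\bfd$ be the degree of $D$, so that $\bfd\leq\bfz'<\bfd'$. By the Sacks Density Theorem
\cite{S64}, relativized to $\bfd$, infinitely many degrees in $\Adm(\bfd)$ lie strictly between
$\bfz'$ and $\bfd'$. On the other hand, each $W\in\bfd$ has $\bfh(W)\in\{\bfz',\bfd'\}$. Indeed, if
$\Wbar\leq_eW$, then $\bfh(W)=\bfd'$ by Corollary \ref{cor:easy}(b). If not, then $W$ is weakly
semicomputable and $\Wbar$ is not c.e., so $\bfh(W)=\bfz'$ by Lemma \ref{lemma:semi}.
Corollary \ref{cor:spec} now shows that $\bfd$ is not relatively c.e. In particular $\bfd$ is
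not c.e., and $\bfd<\bfz'$.

Hence, for $W\in\bfd$, neither $W$ nor $\Wbar$ is c.e. If $W$ is weakly semicomputable, then
Lemma \ref{lemma:semi} applies to both sets and gives the pair $(\bfz',\bfz')$. Otherwise
$W\equiv_e\Wbar$, and the pair is $(\bfd',\bfd')$. Both pairs occur, by Proposition \ref{prop:ends}.
\end{proof}

So Corollary \ref{cor:spec}, which covers the nonzero c.e.\ degrees and the degrees outside
$\GL2$, extends neither to all nonzero $\Delta^0_2$ degrees nor to all degrees outside $\GL1$.

\section{Strict One-Reducibility}
\label{sec:one}

When complementary rings are compared under $1$-reducibility, the hypothesis of Theorem
\ref{thm:main} turns out to be necessary as well as sufficient for one of them to be strictly
easier than the other.

\begin{thm}
\label{thm:char}
For a Turing degree $\bfd$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\bfd$ is relatively c.e.
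\item[(b)] Some $W\subseteq\P$ of degree $\bfd$ has $W\leq_e\Wbar$ and $\Wbar\not\leq_eW$.
\item[(c)] Some $W\subseteq\P$ of degree $\bfd$ has $\HTP{R_W}<_1\HTP{R_{\Wbar}}$.
\item[(d)] Some $W\subseteq\P$ of degree $\bfd$ is not HTP-complete, although $\Wbar$ is.
\end{enumerate}
\end{thm}
\begin{proof}
Corollary \ref{cor:easy} shows that (b), (c) and (d) are equivalent. The equivalence of (a)
and (b) involves no number theory, and we identify $\P$ with $\N$ to prove it.

Suppose that $D\in\bfd$ is c.e.\ in $C<_TD$, and put $W=C\oplus\ov C\oplus D$. Then
$W\leq_eC\oplus\ov C\leq_e\Wbar$. If $\Wbar\leq_eW$, then $\ov D$ would be c.e.\ in $C$, giving
$D\leq_TC$. So (b) holds.

Now let $W$ be as in (b). We build an enumeration $G\leq_TW$ of $W$ in which $\Wbar$ is not
c.e. Then $W$ is c.e.\ in $G<_TW$, which proves (a). The diagonalization is Selman's
\cite{S71}. The difficulty is to carry it out below $W$.

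Let $\Gamma$ witness $W\leq_e\Wbar$. Let $\Gamma_s$ consist of the pairs $(x,F)$ enumerated into
$\Gamma$ within $s$ steps that have $F\subseteq[0,s)$. Define $m(n)$ to be the least $s>n$ such
that each $x\in W$ below $n$ has a pair $(x,F)\in\Gamma_s$ with $F\cap W=\emptyset$. Then
$m\leq_TW$, and the computation of $m(n)$ asks the oracle only about numbers less than $m(n)$.

Given $s$ and an enumeration of $W$, consider the following \emph{$s$-procedure} on input $x$.
Answer ``yes'' if $x$ appears in $W$, and answer ``no'' if every $F$ with $(x,F)\in\Gamma_s$ is
seen to meet $W$, whichever happens first. If $x\notin W$, this answers ``no.'' If $x\in W$,
$x<n$ and $s\geq m(n)$, it answers ``yes.'' So the $s$-procedure decides $W$ correctly below $n$
whenever $s\geq m(n)$.

Let $\tau$ be a finite sequence of elements of $W$. An \emph{$e$-witness over $\tau$} is a
triple $(\rho,x,u)$ such that $\rho\supseteq\tau$ is a finite sequence of elements of $W$,
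$x\in W$, and $\Phi_e^\rho(x)$ halts within $u$ steps. Code triples by numbers exceeding $x$ and
all entries of $\rho$. Then $W\res b$ suffices to find all witnesses with code less than $b$,
and any enumeration of $W$ suffices to list all witnesses. We give higher priorities longer
searches, by setting
$$b_{t,t}=t\quad\text{and}\quad b_{t,e}=m(b_{t,e+1})\ \text{ for }e<t.$$
Thus $b_{t,0}>b_{t,1}>\cdots>b_{t,t}$.

Let $\tau_0$ be empty. At stage $t$, look for the least $e<t$ that has not yet acted and has an
$e$-witness over $\tau_t$ with code less than $b_{t,e}$. If there is one, it \emph{acts} by
extending $\tau_t$ to the sequence $\rho$ of its least witness. In any case, we then append $t$
to the sequence if $t\in W$, and call the result $\tau_{t+1}$. The set $W$ is infinite, since
$\Wbar\not\leq_eW$. So $G=\bigcup_t\tau_t$ is a $W$-computable enumeration of $W$.

Suppose that $\Wbar=\dom\Phi_e^G$. Then $e$ never acts, since its action would put an element of
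$W$ into this domain. We derive the contradiction $\Wbar\leq_eW$ in each of two cases.

First suppose that, for some $t$, there is no $e$-witness over $\tau_t$. Then $\Wbar$ is the set
of those $x$ such that $\Phi_e^\rho(x)$ halts for some finite sequence $\rho\supseteq\tau_t$ of
elements of $W$. Hence $\Wbar\leq_eW$.

Now suppose that there is an $e$-witness over every $\tau_t$. Choose $t_0>e+1$ such that no
$i<e$ acts at a stage $\geq t_0$. Given any enumeration of $W$, we simulate the construction
from $t_0$ on. Assume that we know $\tau_t$ and which indices acted before stage $t$. Search for
an $e$-witness over $\tau_t$, and let $s$ be its code. Since $e$ does not act,
$s\geq b_{t,e}=m(b_{t,e+1})$. So the $s$-procedure decides $W$ correctly below $b_{t,e+1}$.
Using it as an oracle, we compute $b_{t,t-1},\ldots,b_{t,e+1}$ in turn. All these values are
correct, because every query is less than $b_{t,e+1}$. We can then tell which index $j>e$, if
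any, acts at stage $t$, and with which witness. As $t<b_{t,e+1}$, we can also tell whether
$t\in W$. This completes the simulation of stage $t$. Thus a single procedure computes $W$ from
every enumeration of $W$, and again $\Wbar\leq_eW$.
\end{proof}

\section{Questions}
\label{sec:questions}

We have shown that $\Spec(\bfd)=\Adm(\bfd)^2$ when $\bfd$ is relatively c.e. The same is true
when $\bfd\in\GL1$, for then $\Adm(\bfd)$ has only one element. The remaining degrees all lie
in $\GL2-\GL1$, and their members form a meager class of measure $0$. Theorem \ref{thm:two}
finds the spectrum of one such degree, but we have not determined $\Spec(\bfd)$ for all of them.
In particular, we do not know whether a degree outside $\GL1$ with $\Spec(\bfd)=\Adm(\bfd)^2$ must
be relatively c.e. Theorem \ref{thm:char} suggests that it might be, but the proof of that
theorem starts from an enumeration reduction of $W$ to $\Wbar$, which a Turing reduction
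between the two $HTP$ sets does not appear to supply.

The simplest test case concerns a single pair. If $\bfd\notin\GL1$ and
$(\bfd\vee\bfz',\bfd')\in\Spec(\bfd)$, must $\bfd$ be relatively c.e.? One could also ask which
subsets of $\Adm(\bfd)^2$ can arise as spectra. For example, can a spectrum be finite and yet
have more than two elements?

\begin{thebibliography}{99}

\bibitem{ADWY09} K.~Ambos-Spies, D.~Ding, W.~Wang \& L.~Yu, Bounding non-$GL_2$ and R.E.A.,
\emph{J.\ Symbolic Logic} \textbf{74} (2009), 989--1000.

\bibitem{A19} U.~Andrews, H.~Ganchev, R.~Kuyper, S.~Lempp, J.~Miller, A.~Soskova \& M.~Soskova,
On cototality and the skip operator in the enumeration degrees,
\emph{Trans.\ Amer.\ Math.\ Soc.}\ \textbf{372} (2019), 1631--1670.

\bibitem{BB26} M.~Bhargava \& A.~Burungale, A Diophantine definition of $\Z$ in $\Q$,
preprint (2026), arXiv:2611.16130.

\bibitem{CS12} M.~Cai \& R.\,A.~Shore, Domination, forcing, array nonrecursiveness and relative
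recursive enumerability, \emph{J.\ Symbolic Logic} \textbf{77} (2012), 33--48.

\bibitem{DPR61} M.~Davis, H.~Putnam \& J.~Robinson, The decision problem for exponential
diophantine equations, \emph{Ann.\ of Math.}\ \textbf{74} (1961), 425--436.

\bibitem{EMPS17} K.~Eisentr\"ager, R.~Miller, J.~Park \& A.~Shlapentokh, As easy as $\Q$:
Hilbert's Tenth Problem for subrings of the rationals and number fields,
\emph{Trans.\ Amer.\ Math.\ Soc.}\ \textbf{369} (2017), 8291--8315.

\bibitem{F57} R.\,M.~Friedberg, A criterion for completeness of degrees of unsolvability,
\emph{J.\ Symbolic Logic} \textbf{22} (1957), 159--160.

\bibitem{J68} C.\,G.~Jockusch, Jr., Semirecursive sets and positive reducibility,
\emph{Trans.\ Amer.\ Math.\ Soc.}\ \textbf{131} (1968), 420--436.

\bibitem{J80} C.\,G.~Jockusch, Jr., Degrees of generic sets, in \emph{Recursion Theory: Its
Generalisations and Applications} (Cambridge University Press, 1980), 110--139.

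\bibitem{JO90} C.\,G.~Jockusch, Jr.\ \& J.\,C.~Owings, Jr., Weakly semirecursive sets,
\emph{J.\ Symbolic Logic} \textbf{55} (1990), 637--644.

\bibitem{K03} I.\,Sh.~Kalimullin, Definability of the jump operator in the enumeration degrees,
\emph{J.\ Math.\ Logic} \textbf{3} (2003), 257--267.

\bibitem{K16} J.~Koenigsmann, Defining $\Z$ in $\Q$, \emph{Ann.\ of Math.}\ \textbf{183} (2016), 73--93.

\bibitem{KM19} K.~Kramer \& R.~Miller, The Hilbert's-Tenth-Problem operator,
\emph{Israel J.\ Math.}\ \textbf{230} (2019), 693--713. Numbering follows arXiv:1712.08686.

\bibitem{K81} S.~Kurtz, \emph{Randomness and Genericity in the Degrees of Unsolvability},
Ph.D.\ thesis, University of Illinois at Urbana-Champaign, 1981.

\bibitem{M70} Yu.\,V.~Matiyasevich, The Diophantineness of enumerable sets,
\emph{Dokl.\ Akad.\ Nauk SSSR} \textbf{191} (1970), 279--282.

\bibitem{M22} R.~Miller, HTP-complete sets of rational numbers,
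\emph{J.\ Symbolic Logic} \textbf{87} (2022), 252--272; arXiv:1907.03147.

\bibitem{OAI} OpenAI, Hilbert's tenth problem over the rational numbers, preprint (2026),
\texttt{github.com/openai/math}.

\bibitem{R49} J.~Robinson, Definability and decision problems in arithmetic,
\emph{J.\ Symbolic Logic} \textbf{14} (1949), 98--114.

\bibitem{R71} R.\,W.~Robinson, Jump restricted interpolation in the recursively enumerable degrees,
\emph{Ann.\ of Math.}\ \textbf{93} (1971), 586--596.

\bibitem{S61} G.\,E.~Sacks, A minimal degree less than $\bfz'$,
\emph{Bull.\ Amer.\ Math.\ Soc.}\ \textbf{67} (1961), 416--419.

\bibitem{S64} G.\,E.~Sacks, The recursively enumerable degrees are dense,
\emph{Ann.\ of Math.}\ \textbf{80} (1964), 300--312.

\bibitem{S74} L.\,P.~Sasso, Jr., A minimal degree not realizing least possible jump,
\emph{J.\ Symbolic Logic} \textbf{39} (1974), 571--574.

\bibitem{S71} A.\,L.~Selman, Arithmetical reducibilities I,
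\emph{Z.\ Math.\ Logik Grundlagen Math.}\ \textbf{17} (1971), 335--350.

\bibitem{S73} J.-P.~Serre, \emph{A Course in Arithmetic} (Springer, 1973).

\bibitem{S87} R.\,I.~Soare, \emph{Recursively Enumerable Sets and Degrees} (Springer, 1987).

\bibitem{Sun26} Z.-W.~Sun, $\Z$ is diophantine over $\Q$ with 26 unknowns,
preprint (2026), arXiv:2611.14605.

\bibitem{W11} W.~Wang, Relative enumerability and 1-genericity,
\emph{J.\ Symbolic Logic} \textbf{76} (2011), 897--913.

\end{thebibliography}

\end{document}
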